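\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Sp}{Sp}

\title{The likely type of a supersingular abelian variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Karemaker and Pries asked whether a supersingular curve or abelian variety over $\FF_{p^r}$ is more often maximal or minimal. We answer this question for principally polarized abelian varieties of every dimension $g \geq 2$, once $r$ exceeds a bound depending only on $g$. With probability tending to $1$ as $p \to \infty$, such a variety is mixed if $r$ is even, fully maximal if $r$ and $g$ are odd, and fully minimal if $r$ is odd and $g$ is even. The proof gives asymptotic sizes for all supersingular isogeny classes, and a closed formula for the weighted number of maximal varieties of $a$-number one over any finite field. We also answer the question for curves of genus $2$ and $3$.

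MSC 2020: 11G10, 11G20, 14G15, 14K10.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a principally polarized abelian variety of dimension $g$ over $\FF_q$, where $q=p^r$. Its \emph{normalized Weil numbers} are the eigenvalues of Frobenius divided by $\sqrt q$. They are roots of unity exactly when $A$ is \emph{supersingular}. If they all equal $-1$ then $A$ is \emph{maximal}, and if they all equal $1$ then $A$ is \emph{minimal}. The same words apply to a curve through its Jacobian.

Every supersingular $A$ becomes minimal over some extension of $\FF_q$. It has \emph{parity} $1$ if it also becomes maximal over some extension, and parity $-1$ if not. Karemaker and Pries \cite{KP} asked which behavior is the more likely. Since twisting can change the parity, they sorted supersingular varieties into three \emph{types}: $A$ is \emph{fully maximal} if all its twists have parity $1$, \emph{fully minimal} if none does, and \emph{mixed} otherwise. For elliptic curves, the probabilities follow from the counts of Schoof \cite{Schoof}. For $g\geq 2$, the obstacle identified in \cite{KP} is that one needs the sizes of the supersingular isogeny classes.

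In this paper, we find these sizes asymptotically and answer the question in every dimension. The answer depends on $r$ and $g$ modulo $2$. We prove that there is an integer $r_0(g)$ such that, for all $r \geq r_0(g)$, a random supersingular $A/\FF_q$ is as follows with probability $1-O(p^{-\lfloor g/2\rfloor+\epsilon})$ (Theorem \ref{Tmain}).

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
Case & Weil polynomial & Behavior & Type\\ \hline
$r$ even & $(T\pm\sqrt q)^{2g}$ & maximal or minimal, equally often & mixed\\
$r$ odd, $g$ odd & $(T^2+q)^g$ & maximal over $\FF_{q^2}$ & fully maximal\\
$r$ odd, $g$ even & $(T^2-q)^g$ & minimal over $\FF_{q^2}$ & fully minimal\\ \hline
\end{tabular}
\end{center}

Among varieties of $a$-number one, which are dense in the supersingular locus, this holds for every $r \geq 2g-1$, and that bound cannot be lowered. For surfaces one can take $r_0(2)=3$. So the guess in \cite[Remark 7.3]{KP}, that the mixed type prevails, is right for even $r\geq 4$, while for odd $r \geq 3$ the typical surface is fully minimal. When $r$ is even the two parities are tied to first order. For $g=3$ and $g\geq5$, the second order term favors parity $-1$ (Corollary \ref{Cbias}).

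Section \ref{Sback} attaches a polarized superspecial variety, its \emph{model}, to each $A$ of $a$-number one. In Section \ref{Scount}, we count the varieties with a given model exactly, for all $p$, $r$ and $g$. This yields a closed mass formula for maximal varieties of $a$-number one (Theorem \ref{Tcount}). In Section \ref{Smass}, we show that the mass of the models with a given Frobenius is governed by a discriminant, which we compute. The parity of $g$ enters there, through the symmetry of a bilinear form. Section \ref{Stypes} contains the main theorem, and the limiting distribution as $r\to\infty$ in each fixed characteristic (Corollary \ref{Climit}).

In Section \ref{Scurves}, we turn to curves. A plane quartic need not have a quadratic twist, so no symmetry forces a tie in genus $3$. We prove that there is one nevertheless: for large even $r$, a supersingular curve of genus $3$ is maximal with probability $\frac12+O(1/p)$ and minimal with probability $\frac12+O(1/p)$ (Theorem \ref{Tcurves}). We do not settle the question for curves of genus at least $4$, or for varieties of unrestricted $a$-number when $r<r_0(g)$.

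There is much related work. The Langlands--Kottwitz method \cite{Kot} expresses the size of an isogeny class through orbital integrals, which one must still evaluate. For surfaces, Howe, Nart and Ritzenthaler \cite{HNR} use descent of the superspecial model, and Xue and Yu \cite{XY} count the isogeny class of $\sqrt q$. Ibukiyama relates the components of the supersingular locus defined over $\FF_p$ to type numbers \cite{Ibu1}, and computes these for $g=2$ \cite{Ibu2}. The description of the $a$-number one locus by cyclic generators comes from Li and Oort \cite{LO} and Viehmann \cite{Vie}. Over $\overline{\FF}_p$, its components are known to be fibered in affine spaces over Coxeter varieties, up to universal homeomorphism \cite{SSY}; see also \cite{ST}. Section \ref{Scount} gives a direct proof of the form of this fact that we need, for every $\FF_q$-structure.

\section{Background: weights and superspecial models}\label{Sback}

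Let $K=\FF_q$ with $q=p^r$ and let $k=\overline{\FF}_p$. Fix $g\geq2$ and set
\[
d=\lfloor g^2/4\rfloor, \qquad n=\lfloor g/2\rfloor .
\]
Implied constants depend only on $g$ and, where it appears, on $\epsilon>0$. We write $p^{e+o(1)}$ for a quantity which is $\gg p^{e-\epsilon}$ and $\ll p^{e+\epsilon}$ for every $\epsilon>0$. The letter $C$ denotes a constant depending only on $g$, which may change from line to line.

\subsection{Weights}

The \emph{weight} of a set of $K$-isomorphism classes of polarized abelian varieties, or of curves, is the sum of $1/|\Aut_K|$ over the set. All probabilities are taken with respect to weight.

The twists of $A/K$ correspond to the Frobenius conjugacy classes in $\Aut_k(A)$ \cite[Section 3]{KP}. Hence they have total weight $1$. Each has weight $\gg1$, because $|\Aut_k(A)|$ is bounded in terms of $g$. In particular, the probability of a type is simply its proportion among the $K$-points of the coarse supersingular locus.

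\begin{definition}
The \emph{dominant} Weil polynomials are $(T\pm\sqrt q)^{2g}$ when $r$ is even, and $(T^2-(-1)^gq)^g$ when $r$ is odd. An abelian variety is \emph{dominant} if its Weil polynomial is.
\end{definition}

\subsection{Dieudonn\'e modules}

We use contravariant Dieudonn\'e modules over $W=W(K)$ and write $D=W[F,V]$. A polarization gives an alternating form on the isocrystal with $\la Fx,y\ra=\la x,Vy\ra^\sigma$. The dual of a lattice $M$ is denoted $M^\vee$. The $a$-number of $M$ is $\dim M/(FM+VM)$. A supersingular $M$ has $a$-number one exactly when $M=Dv$ for some $v$.

Let $\tau=FV^{-1}=p^{-1}F^2$. A module $L$ is superspecial exactly when $\tau L=L$. In that case, call $v\in L$ \emph{generic} if $v,\tau v,\dots,\tau^{g-1}v$ is a basis of $L/FL$.

\begin{lemma}\label{Lcyclic}
Let $v \in L$ be generic. The image of $Dv\cap F^iL$ in $F^iL/F^{i+1}L$ is spanned by the vectors $F^i\tau^{-b}v$ with $0\leq b\leq i$. Hence $Dv$ contains $F^{g-1}L$ and has colength $g(g-1)/2$ in $L$.
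\end{lemma}

\begin{proof}
Every element of $Dv$ is a convergent sum of Teichm\"uller multiples of the vectors $F^aV^bv=F^{a+b}\tau^{-b}v$. Those with $a+b=i$ are independent in $F^iL/F^{i+1}L$ if $i\leq g-1$, and span it if $i\geq g-1$. See also \cite[Section 3]{Vie}.
\end{proof}

\begin{definition}
A \emph{model} is a polarized abelian variety $Y=(Y,\eta)$ of dimension $g$ over $K$ which is superspecial over $k$ and has $\ker\eta=Y[F^{g-1}]$. In terms of its Dieudonn\'e module $L$, this means that $\tau L=L$ and $L^\vee=F^{g-1}L$. Let $\mass_q(P)$ be the weight of the models with Weil polynomial $P$.
\end{definition}

\begin{proposition}\label{Pmodel}
The groupoid of principally polarized supersingular varieties over $K$ of $a$-number one is equivalent to the groupoid of pairs $(Y,M)$, where $Y$ is a model and $M\subset L$ is a self-dual lattice of the form $Dv$ with $v$ generic. The variety attached to $(Y,M)$ is $K$-isogenous to $Y$.
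\end{proposition}

\begin{proof}
Let $A$ have Dieudonn\'e module $M=Dv$. Since $\tau$ has slope zero, $L=\sum_{j\in\ZZ}\tau^jM$ is a superspecial lattice. The vectors $\tau^jv$ span $L/FL$, so $v$ is generic. By duality, $L^\vee$ is the largest $\tau$-stable sublattice of $M$, and it has colength $g(g-1)/2$ in $M$. Lemma \ref{Lcyclic} then gives $L^\vee=F^{g-1}L$. So the inclusion $M\subset L$ defines a $K$-isogeny $Y\to A$ from a model, functorially in $A$. Conversely, a pair $(Y,M)$ defines a principally polarized quotient of $Y$, and $L=\sum_j\tau^jM$ because $v$ is generic.
\end{proof}

\section{Counting abelian varieties of $a$-number one}\label{Scount}

\subsection{The varieties with a given model}

Fix a model $Y$ with Dieudonn\'e module $L$, and let $I_j$ be the fractional ideal $\la L,F^jL\ra$. The relations $L^\vee=F^{g-1}L$ and $F^2L=pL$ give
\[
\la F^iL,F^jL\ra=I_{i+j},\qquad I_j=p^{\lfloor (j-g+1)/2\rfloor}W.
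\]
Thus $I_j\neq I_{j+1}$ exactly when $j\equiv g \bmod 2$. When $i+j\equiv g\bmod 2$, the induced pairing
\begin{equation}\label{Eperfect}
F^iL/F^{i+1}L\ \times\ F^jL/F^{j+1}L\longrightarrow I_{i+j}/I_{i+j+1}\simeq K
\end{equation}
is perfect. Let $B_Y\subset\PP(L/FL)$ be the $K$-variety of lines spanned by generic vectors $v$ with
\[
\la v,F^jv\ra\equiv 0 \bmod I_{j+1}\qquad (1\leq j\leq g-2,\ j\equiv g\bmod 2).
\]

\begin{proposition}\label{Pfibers}
The number of self-dual lattices $Dv\subset L$ with $v$ generic is $q^{d-n}\,|B_Y(K)|$.
\end{proposition}

\begin{proof}
For $0\leq i\leq g-2$, consider the following condition on a generic vector $v$:
\begin{equation}\label{ECi}
\la v,F^jv\ra\in I_{i+j+1}+W\quad\text{for all } j\geq1. \tag{$C_i$}
\end{equation}
It depends only on $v$ modulo $F^{i+1}L$. Up to sign and a power of $\sigma$, the pairing of $F^aV^bv$ with $F^jF^{a'}V^{b'}v$ equals $p^c\la v,F^{j'}v\ra$ for some $c,j'\geq0$ with $2c+j'\geq j$. Therefore \eqref{ECi} depends only on the lattice $Dv+F^{i+1}L$. Let $X_i$ be the set of these lattices for which \eqref{ECi} holds.

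By definition, $X_0=B_Y(K)$. The condition $(C_{g-2})$ says that the pairing is integral on $Dv$. By the colength in Lemma \ref{Lcyclic}, this means that $Dv$ is self-dual. So $X_{g-2}$ is the set to be counted.

Let $i\geq1$, and consider the fiber of $X_i\to X_{i-1}$ over $Dv+F^iL$. Its elements have the form $D(v+x)+F^{i+1}L$ with $x\in F^iL/F^{i+1}L$. By Lemma \ref{Lcyclic}, each of them arises from exactly $q^{i+1}$ values of $x$. Since $v$ satisfies $(C_{i-1})$, the condition \eqref{ECi} for $v+x$ is automatic except for those $j\geq1$ with $i+j\leq g-2$ and $i+j\equiv g\bmod 2$. There are $e=\lfloor (g-1-i)/2\rfloor$ such $j$. For each of them, the term $\la x,F^jx\ra$ lies in $I_{i+j+1}$, so the condition reads
\begin{equation}\label{Elinear}
\la x,F^jv\ra-\la x,V^jv\ra^{\sigma^j}=-\la v,F^jv\ra\quad\text{in } I_{i+j}/I_{i+j+1}.
\end{equation}
Write $g-2-i=j+2c$. Then
\[
p^cF^jv=F^{g-2-i}\tau^{-c}v,\qquad p^cV^jv=F^{g-2-i}\tau^{-c-j}v.
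\]
As $j$ varies, the integers $c$ and $c+j$ are distinct and lie between $0$ and $g-2-i$. Since $v$ is generic and \eqref{Eperfect} is perfect, the $2e$ linear forms $\la x,F^jv\ra$ and $\la x,V^jv\ra$ are independent. Equations \eqref{Elinear} express $e$ of them in terms of the other $e$, so they have exactly $q^{g-e}$ solutions.

The fiber therefore has $q^{g-e-i-1}=q^{\lceil (g-1-i)/2\rceil}$ elements. The sum of these exponents over $1\leq i\leq g-2$ is $\lfloor (g-1)^2/4\rfloor=d-n$.
\end{proof}

\subsection{The variety $B_Y$}

Over $k$, choose a $\tau$-fixed basis of $L/FL$, so that $\tau$ raises coordinates to the power $p^2$. Define $\beta(x,y)$ to be the reduction of $p^n\la x,y\ra$ if $g$ is even, and of $p^n\la x,Fy\ra$ if $g$ is odd. On the $\FF_{p^2}$-span of the basis, $\beta$ is a nondegenerate symplectic form in the first case and a nondegenerate skew-Hermitian form in the second.

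The equations of $B_Y$ become $\beta(v,\tau^cv)=0$ for $0\leq c<n$. They make the matrix $(\beta(\tau^av,\tau^{b+n}v))_{0\leq a,b<g}$ triangular, so a solution $v$ is generic exactly when $\beta(v,\tau^nv)\neq0$. Let $B/\FF_{p^2}$ be the variety defined by these conditions. Through the flag which begins $\la v\ra\subset\la v,\tau v\ra\subset\cdots$, it is the Coxeter Deligne--Lusztig variety of the finite group $G$ in the table below. It is irreducible of dimension $n$, and $B_Y$ is a $K$-form of it.

\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|l|}
\hline
 & $G$ & $\lambda_1,\dots,\lambda_g$ & $\kappa_g(p)$\\ \hline
$g$ odd & $\mathrm U_g(\FF_p)$ & $(-p)^j$ for $0\leq j\leq g-1$ & $\prod_{i=1}^g(p^i+(-1)^i)$\\
$g$ even & $\Sp_g(\FF_{p^2})$ & $1$, $p^{2n}$, and $\pm p^{2j}$ for $0<j<n$ & $\prod_{i=1}^n(p^{4i-2}-1)$\\ \hline
\end{tabular}
\end{center}

We use the following results of Lusztig \cite[Theorem 6.1 and (7.3)]{Lus}. The distinct eigenvalues of the $p^2$-Frobenius on $H^*_c(B_k,\overline{\QQ}_\ell)$ are $\lambda_1,\dots,\lambda_g$. With $c_G=|G|/(p^g+1)$, the multiplicity of $\lambda_j$ is
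\begin{equation}\label{Emult}
b_j=c_G\,\Big|\lambda_j\prod_{i\neq j}(\lambda_j-\lambda_i)\Big|^{-1},
\end{equation}
and
\begin{equation}\label{Egen}
\sum_{m\geq1}|B(\FF_{p^{2m}})|\,t^m=c_G\,t^g\prod_{j=1}^g(1-\lambda_jt)^{-1}.
\end{equation}

\subsection{Sizes of isogeny classes}

Let $w^1_q(P)$ be the weight of the principally polarized supersingular varieties over $K$ with $a$-number one and Weil polynomial $P$.

\begin{theorem}\label{Tcount}
Let $p$ be any prime.
\begin{enumerate}
\item For all $r$ and $P$, we have $w^1_q(P)=q^{d-n}\sum_Y|B_Y(K)|/|\Aut_K(Y)|$, where $Y$ runs over the models with Weil polynomial $P$.
\item If $r\geq 2g-1$, then $w^1_q(P)=\mass_q(P)\,q^d\,\big(1+O(p^{g-1-r/2})\big)$.
\item If $r=2m$, then the maximal varieties of $a$-number one have weight
\[
\Big(\prod_{i=1}^g\frac{|\zeta(1-2i)|}{2}\Big)\,\kappa_g(p)\;c_G\;q^{d-n}\;h_{m-g}(\lambda_1,\dots,\lambda_g),
\]
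and so do the minimal ones. Here $h_j$ is the complete symmetric polynomial of degree $j$, and $h_j=0$ for $j<0$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) follows from Propositions \ref{Pmodel} and \ref{Pfibers}.

For (2), let $\lambda_1=p^{2n}$ be the top eigenvalue, so that $b_1=1$. Distinct eigenvalues satisfy $|\lambda_j-\lambda_i|\geq\frac12\max(|\lambda_i|,|\lambda_j|)$. Dividing \eqref{Emult} by its value for $j=1$ gives $b_j\ll|\lambda_1/\lambda_j|^{g-1}$. The varieties $B_Y$ and $B$ are isomorphic over a finite field. So the $q$-Frobenius of $B_Y$ has the eigenvalue $q^n$ once, and for each $j>1$ it has $b_j$ further eigenvalues of absolute value $|\lambda_j|^{r/2}$. By the trace formula,
\[
\frac{|B_Y(K)|}{q^n}-1\ \ll\ \sum_{j>1}|\lambda_j/\lambda_1|^{r/2-g+1}\ \ll\ p^{g-1-r/2}.
\]

For (3), every model is isomorphic over $k$ to a polarized power of a maximal elliptic curve $E/K$. All homomorphisms between maximal varieties are defined over $K$. So each geometric class of models has exactly one maximal $K$-form, and that form has all its automorphisms. The total weight of these forms is $\kappa_g(p)\prod_i|\zeta(1-2i)|/2$, by the mass formula of Ekedahl and Hashimoto--Ibukiyama; see \cite[Proposition 3.1]{GH}. If $Y$ is maximal, the Galois Frobenius of $K$ acts on $L\otimes W(k)$ as $-\tau^m$, so $B_Y=B\otimes K$. Now apply (1) and \eqref{Egen}. The quadratic twist gives the minimal case.
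\end{proof}

\section{Masses of models}\label{Smass}

Let $N$ be the least common multiple of the integers $m$ with $\varphi(m)\leq4g$. A normalized Weil number has degree at most $4g$, so in the supersingular case its order divides $N$. In this section we assume $p>N$.

Let $Y$ be a model with Frobenius $\pi$, and let $R=\End_K(Y)$. The Rosati involution $\dagger$ preserves $R$, because $L^\vee=F^{g-1}L$. The lattice
\[
\mathfrak k=\{x\in R : x^\dagger=-x\}
\]
carries the positive definite form $\mathrm{Tr}(x^\dagger y)$, where the trace is taken on a Tate module. Let $\Delta$ be its discriminant, and define $\nu(Y)=\mathrm{ord}_p\,\Delta$.

\subsection{A graded symplectic space}

In this subsection, $L$ denotes the Dieudonn\'e module of $Y$ over $W(k)$. As a polarized module, it does not depend on $Y$ \cite[Proposition 6.1]{LO}. Adjoin $\sqrt p$ to $W(k)$, and set
\[
L'=L\oplus p^{-1/2}FL,\qquad U=L'/\sqrt p\,L'=U_0\oplus U_1,
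\]
where $U_0=L/FL$ and $U_1=p^{-1/2}(FL/pL)$. Let $\theta$ act by $(-1)^i$ on $U_i$.

By \eqref{Eperfect}, the form $p^{g/2}\la\ ,\ \ra$ reduces to a symplectic form on $U$. If $g$ is even, $U_0$ and $U_1$ are orthogonal to each other. If $g$ is odd, both are Lagrangian. Equivalently,
\begin{equation}\label{Etheta}
\la\theta x,\theta y\ra=(-1)^g\la x,y\ra .
\end{equation}
Since $\pi L=F^rL$, the element $\pi/\sqrt q$ preserves $L'$ and induces an element $u\in\Sp(U)$ with
\[
u^N=1,\qquad \theta u=(-1)^ru\theta .
\]
The eigenvalues of $u$ are the reductions of the normalized Weil numbers of $Y$.

The ring $\tilde R=\End(L)$ is a matrix ring over the maximal order of the quaternion division algebra over $\QQ_p$. Its radical is $J=\{x : xL\subset FL\}$, and $J^2=p\tilde R$. An element $x\in\tilde R$ induces an even endomorphism of $U$. If $x\in J$, then $p^{-1/2}x$ induces an odd one. In a $\tau$-fixed basis $e_1,\dots,e_g,Fe_1,\dots,Fe_g$ of $L$, both kinds are given by pairs of blocks $(X,X^\sigma)$ with $X\in M_g(\FF_{p^2})$ arbitrary. Hence
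\begin{equation}\label{Eform}
(\tilde R/J\oplus J/J^2)\otimes_{\FF_p}k\simeq\End(U)^{\rm even}\oplus\End(U)^{\rm odd}.
\end{equation}
This identifies $\dagger$ with the symplectic adjoint, and conjugation by $\pi$ with conjugation by $u$.

\begin{lemma}\label{Lnu}
We have $\nu(Y)=\dim_k\{x\in\mathfrak{sp}(U) : xu=ux,\ x\theta=-\theta x\}$.
\end{lemma}

\begin{proof}
Conjugation by $\pi$ and the map $x\mapsto-x^\dagger$ generate a group of isometries of $\tilde R$ of order prime to $p$. Its fixed lattice is $\mathfrak k\otimes\ZZ_p$, which is therefore an orthogonal summand. The dual of $\tilde R$ under the trace form is $p^{-1}J$. So $p^{\nu(Y)}$ is the number of fixed elements in $p^{-1}J/\tilde R\simeq J/J^2$. Now apply \eqref{Eform}.
\end{proof}

\begin{lemma}\label{Lgap}
Define $\nu_0$ and $\gamma$ by the following table.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|l|c|c|c|}
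\hline
 & $r$ odd & $r$ even, $g$ odd & $r$ even, $g$ even\\ \hline
$\nu_0$ & $g(g+1)/2$ & $g(g+1)$ & $g^2$\\
$\gamma$ & $\lfloor g/2\rfloor$ & $g-1$ & $g-1$\\ \hline
\end{tabular}
\end{center}
If $Y$ is dominant, then $\nu(Y)=\nu_0$. Otherwise $\nu(Y)\leq\nu_0-2\gamma$.
\end{lemma}

\begin{proof}
Let $U(z)$ be the $z$-eigenspace of $u$. It is dual to $U(z^{-1})$.

Suppose that $r$ is odd, so that $\theta U(z)=U(-z)$. Then $U$ is an orthogonal sum of blocks indexed by the sets $\{\pm z^{\pm1}\}$. On each block, an element $x$ as in Lemma \ref{Lnu} is determined by its restriction to $U(z)$. There are three kinds of block.
\begin{itemize}
\item For $z=1$, the space $U(1)$ is symplectic, of even dimension $a$. The restriction is any element of $\mathfrak{sp}(U(1))$.
\item For $z=i$, let $b=\dim U(i)$. By \eqref{Etheta}, the nondegenerate form $\la y,\theta y'\ra$ on $U(i)$ is symmetric if $g$ is odd and alternating if $g$ is even. The restriction is any endomorphism which is self-adjoint for this form.
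\item For the remaining sets $\{\pm z_j^{\pm1}\}$, let $c_j=\dim U(z_j)$. The restriction is arbitrary.
\end{itemize}
Thus $g=a+b+\sum_j2c_j$ and
\begin{equation}\label{Enuodd}
\nu(Y)=\frac{a(a+1)}2+\frac{b(b-(-1)^g)}2+\sum_jc_j^2 .
\end{equation}
The dominant case is $a=g$ for even $g$ and $b=g$ for odd $g$, and it gives $\nu_0$. In general, a part $m$ of the partition $g=a+b+\sum 2c_j$ contributes at most $m(m+1)/2$. If some part has $0<m<g$, then $\nu(Y)\leq\nu_0-m(g-m)$. Here $m(g-m)\geq g-1$. If $g$ is even, all parts are even, so $m(g-m)\geq g$. If there is only one part and $Y$ is not dominant, then $g$ is even and $\nu(Y)$ is $\nu_0-g$ or $g^2/4$. Both are at most $\nu_0-g$.

Suppose that $r$ is even. Let $s_z$ and $t_z$ be the multiplicities of $z$ on $U_0$ and $U_1$. The map $F$ shows that $t_{z^p}=s_z$. The odd part of $\mathfrak{sp}(U)$ is $\mathrm{Sym}^2U_0\oplus\mathrm{Sym}^2U_0^*$ if $g$ is odd, and $\mathrm{Hom}(U_0,U_1)$ if $g$ is even. So
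\begin{equation}\label{Enueven}
\nu(Y)=s_1+s_{-1}+\sum_zs_zs_{1/z}\quad(g\text{ odd}),\qquad \nu(Y)=\sum_zs_zt_z\quad(g\text{ even}).
\end{equation}
The dominant case is $u=\pm1$, and it gives $\nu_0$. If $u$ is not scalar on $U_0$, then both sums are at most $\sum_zs_z^2\leq(g-1)^2+1$, which gives the bound. If $u$ is a scalar other than $\pm1$ on $U_0$, then $g$ is odd and $\nu(Y)=0$.
\end{proof}

\subsection{Genera}

Two models over $K$ are in the same \emph{genus} if their polarized $\ell$-divisible groups are $K$-isomorphic for every prime $\ell$, including $\ell=p$. The Weil polynomial and $\nu$ are constant on a genus.

\begin{proposition}\label{Pgenus}
The number of genera of models over $K$ is $O(1)$. The genus of $Y$ has weight $p^{\nu(Y)/2+o(1)}$. If $r$ is even, its weight is $\asymp p^{\nu(Y)/2}$.
\end{proposition}

\begin{proof}
There are $O(1)$ Weil polynomials, so fix one. We first bound the number of local isomorphism classes.

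For $\ell\nmid pN$, the algebra $\ZZ_\ell[\pi]$ is \'etale. The polarized Tate module is then a sum of unimodular Hermitian and symplectic lattices over unramified rings, so it is unique.

For $\ell\mid N$, write $q=cs^2$ in $\ZZ_\ell$, with $c$ in a fixed set of representatives of $\ZZ_\ell^\times$ modulo squares. Then $\pi/s\in\mathrm{GSp}_{2g}(\ZZ_\ell)$ has multiplier $c$ and $N$-th power $c^{N/2}$. Such elements form a compact subset of a finite union of closed conjugacy classes. The orbits of $\Sp_{2g}(\ZZ_\ell)$ on this set are open, so they are finite in number. Hence there are $O(1)$ local classes, and $(R\otimes\ZZ_\ell,\dagger,\mathrm{Tr})$ belongs to a finite list independent of $q$.

For $\ell=p$, the local class is determined by the conjugacy class of $\pi$ under the group $\Gamma=\{x\in\tilde R : x^\dagger x=1\}$. By \eqref{Eform}, the centralizer $Z_\theta$ of $\theta$ in $\Sp(U)$ is a connected group over $\FF_p$, and $u$ is $\FF_p$-rational. Since $p$ is odd, $\Gamma$ surjects onto $Z_\theta(\FF_p)$, with pro-$p$ kernel. As $\pi/\sqrt q$ has order prime to $p$, the Schur--Zassenhaus theorem shows that its $\Gamma$-class is determined by the $Z_\theta(\FF_p)$-class of $u$. The eigenspace decompositions in the proof of Lemma \ref{Lgap} show that the $Z_\theta(k)$-class of $u$ is determined by the multiplicities used there. They also show that the centralizer of $u$ in $Z_\theta$ is a product of general linear groups, symplectic groups and at most one orthogonal group. By Lang's theorem, each geometric class contains at most two rational classes. This proves the first claim.

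Let $\mathcal I$ be the group scheme over $\ZZ$ defined by $x^\dagger x=1$ in $R$, and let $I=\mathcal I_\QQ$. The group $I$ is a product of restrictions of scalars of unitary groups and of inner forms of symplectic groups, and $I(\RR)$ is compact. The Hasse principle holds for the corresponding Hermitian forms \cite[Chapter 10]{Scharlau}. Together with Tate's theorem, it identifies the genus of $Y$ with the groupoid $I(\QQ)\backslash I(\mathbb A_f)/\mathcal I(\widehat\ZZ)$. The Tamagawa number $\mathrm{Tam}(I)$ is a power of $2$ between $1$ and $2^g$ \cite{KotTam}. Take volumes with respect to a generator of the top exterior power of $\mathrm{Hom}(\mathfrak k,\ZZ)$. Then the weight of the genus is
\[
\frac{\mathrm{Tam}(I)\,L(1,\chi)}{\vol I(\RR)\cdot\prod_\ell L_\ell(1,\chi)\vol\mathcal I(\ZZ_\ell)},
\]
where $\chi$ is the Galois representation on the characters of $I$.

For odd $\ell$, the scheme $\mathcal I$ is smooth over $\ZZ_\ell$ with Lie algebra $\mathfrak k\otimes\ZZ_\ell$. So $\vol\mathcal I(\ZZ_\ell)=|\mathcal I(\FF_\ell)|\,\ell^{-\dim I}$. For $\ell\nmid pN$, the fiber is connected reductive and the factor at $\ell$ is $1+O(\ell^{-2})$. For $\ell=p$, the fiber is a linear algebraic group cut out by $O(1)$ quadrics, so it has $O(1)$ components and the factor is $\asymp1$. For $\ell\mid N$, the factor takes finitely many values. Thus the product over $\ell$ is $\asymp1$.

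The group $I(\RR)$ is the centralizer of an element of order dividing $N$ in the compact symplectic group of rank $g$. Its volume for the metric $\mathrm{Tr}(x^\dagger y)$ therefore takes finitely many values. Hence $\vol I(\RR)\asymp\Delta^{-1/2}$. The discriminant $\Delta$ is prime to every $\ell\nmid pN$, and has bounded valuation at $\ell\mid N$. So $\Delta\asymp p^{\nu(Y)}$.

Finally, $L(s,\chi)$ is a product of at most $g$ Dirichlet $L$-functions, attached to nontrivial characters of $\QQ(\zeta_N,\sqrt q)$. So $L(1,\chi)\asymp1$ if $r$ is even, and $L(1,\chi)=p^{o(1)}$ in general by Siegel's theorem.
\end{proof}

\begin{lemma}\label{Lexists}
There is a dominant model over $K$.
\end{lemma}

\begin{proof}
By base change, it suffices to treat $K=\FF_p$. If $g$ is odd, let $E/\FF_p$ be an elliptic curve of trace zero. Take $E^g$, with $p^n$ times the product polarization.

If $g$ is even, start from the Weil restriction of a minimal elliptic curve over $\FF_{p^2}$. This is a principally polarized surface on whose Dieudonn\'e module $M$ we have $F^2=p$ and $V=F$. Write $M=\mathcal Oe_1\oplus\mathcal OFe_2$, where $\mathcal O=\ZZ_p[F]$, and let $L=\mathcal Oe_1\oplus\mathcal Oe_2$. Since $F$ is self-adjoint, each $\mathcal Oe_i$ is isotropic, and it follows that $FL\subset L^\vee$. Both have colength $2$ in $L$, so they are equal. Thus $L$ defines a two-dimensional model $Y_0$ with $\pi^2=p$. Take $Y_0^{\,n}$, with $p^{n-1}$ times the product polarization.
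\end{proof}

Lemmas \ref{Lgap} and \ref{Lexists} and Proposition \ref{Pgenus} combine to give the following.

\begin{corollary}\label{Cmass}
The models over $K$ have total weight $p^{\nu_0/2+o(1)}$, and the proportion which are not dominant is $O(p^{-\gamma+\epsilon})$. If $r$ is even, the total weight is $\asymp p^{\nu_0/2}$ and one can take $\epsilon=0$.
\end{corollary}

\section{Fully maximal, fully minimal, and mixed abelian varieties}\label{Stypes}

\subsection{Larger $a$-numbers}

Assume $p>3$. Let $\mathcal A$ be the moduli scheme over $\ZZ[1/3]$ of principally polarized abelian varieties of dimension $g$ with a level $3$ structure, symplectic up to a scalar. The group $G_3=\mathrm{GSp}_{2g}(\ZZ/3\ZZ)$ acts on it. Fix a $G_3$-equivariant projective embedding of the minimal compactification $\mathcal A^*$ by a power of the Hodge line bundle \cite{FC}. All degrees refer to this embedding.

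The supersingular locus $S\subset\mathcal A_k$ is projective of pure dimension $d$. The open subset $S^1$ where the $a$-number is one is dense \cite[Theorem 4.9]{LO}. By van der Geer and Harashita \cite[Theorem 1.1]{GH}, the cycle class of $S$ is a polynomial in $p$ times a fixed monomial in the Chern classes of the Hodge bundle. Hence $\deg S\ll p^C$.

\begin{lemma}\label{Lbig}
The set $S\setminus S^1$ lies in a closed subset of dimension $d-1$ and degree $O(p^C)$. The principally polarized supersingular varieties over $K$ of $a$-number at least two have weight $O(p^Cq^{d-1})$.
\end{lemma}

\begin{proof}
Let $\mathbb E$ be the Hodge bundle. Choose $m$ such that $\mathbb E(m)$ and $\mathbb E^\vee(m)$ are globally generated on $\mathcal A$. With respect to such generators, $V\colon\mathbb E\to\mathbb E^{(p)}$ is a matrix of sections of $\mathcal O((p+1)m)$. The $a$-number is at least two exactly where all minors of size $g-1$ vanish. On each component of $S$ some minor is nonzero. The divisors of these minors give the first claim.

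The weight in question is $|G_3|^{-1}$ times the number of pairs $(h,x)\in G_3\times(S\setminus S^1)$ with $\mathrm{Fr}_q(x)=hx$. Fix $h$. By Lang's theorem, a linear change of coordinates turns this condition into $K$-rationality. A projective set of dimension $d-1$ and degree $\delta$ has $O(\delta q^{d-1})$ points over $K$.
\end{proof}

\subsection{The likely type}

\begin{theorem}\label{Tmain}
For each $g\geq2$ there is an integer $r_0(g)$ with the following property. Let $r\geq r_0(g)$, let $p$ be large in terms of $g$, and let $A$ be a random principally polarized supersingular abelian variety of dimension $g$ over $\FF_q$.
\begin{enumerate}
\item If $r$ is even, then $A$ is maximal with probability $\frac12+O(p^{1-g})$ and minimal with the same probability. It is mixed with probability $1-O(p^{1-g})$.
\item If $r$ and $g$ are odd, then $A$ has Weil polynomial $(T^2+q)^g$ and is fully maximal, with probability $1-O(p^{-(g-1)/2+\epsilon})$.
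\item If $r$ is odd and $g$ is even, then $A$ has Weil polynomial $(T^2-q)^g$ and is fully minimal, with probability $1-O(p^{-g/2+\epsilon})$.
\end{enumerate}
One can take $r_0(2)=3$. If $A$ is chosen among the varieties of $a$-number one, the same statements hold for all $r\geq2g-1$.
\end{theorem}

\begin{proof}
Let $r\geq2g-1$ and let $p$ be large. By Theorem \ref{Tcount}(2), $w^1_q(P)\asymp\mass_q(P)q^d$ for every $P$. By Corollary \ref{Cmass}, the varieties of $a$-number one have weight $q^dp^{\nu_0/2+o(1)}$, and the proportion which are not dominant is $O(p^{-\gamma+\epsilon})$. Here $\epsilon$ can be omitted when $r$ is even.

By Lemma \ref{Lbig}, the varieties of larger $a$-number are absorbed in this error once $r\geq C+g$. For $g=2$ they are superspecial and have weight $O(p^3)$, so $r\geq3$ suffices.

The twists of a variety have total weight $1$, and each has weight $\gg1$. So the probability that \emph{some} twist of $A$ is not dominant satisfies the same bound.

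Suppose that all twists of $A$ are dominant. In case (2), they are all maximal over $\FF_{q^2}$. In case (3), they all have the normalized Weil number $1$, so none ever becomes maximal. In case (1), $A$ is maximal or minimal. The quadratic twist exchanges these two conditions and preserves weights, so they are equally likely and $A$ is mixed.
\end{proof}

The bound $2g-1$ cannot be lowered. Indeed, by Theorem \ref{Tcount}(3), no variety of $a$-number one is maximal or minimal when $r\leq2g-2$.

\begin{corollary}\label{Cbias}
Let $g=3$ or $g\geq5$. If $p$ and the even integer $r$ are large in terms of $g$, then parity $-1$ is strictly more likely than parity $1$.
\end{corollary}

\begin{proof}
Let $e_1,\dots,e_g$ be the $2$-adic valuations of the orders of the normalized Weil numbers. The parity is $1$ exactly when the $e_i$ are equal and positive. The quadratic twist exchanges the case where all $e_i$ are $0$ with the case where all are $1$. So we must show that unequal $e_i$ are more likely than a common value $e\geq2$.

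In the latter case, $\pm1$ are not normalized Weil numbers, and \eqref{Enueven} gives $\nu\leq g^2/2$. For the former, replace one factor of the model in Lemma \ref{Lexists} by its quadratic twist over $K$. The resulting model has both $1$ and $-1$ as normalized Weil numbers. By \eqref{Enueven}, it has $\nu=g(g-1)+2$ if $g$ is odd and $\nu=(g-2)^2+4$ if $g$ is even. For the given $g$, this exceeds $g^2/2$. Now apply Proposition \ref{Pgenus}, Theorem \ref{Tcount}(2) and Lemma \ref{Lbig}.
\end{proof}

\subsection{Fixed characteristic}

\begin{corollary}\label{Climit}
Fix any prime $p$ and a multiset $\Omega$ of roots of unity. Let $w_q(\Omega)$ be the weight of the principally polarized varieties of dimension $g$ over $\FF_q$ with normalized Weil numbers $\Omega$. As $r\to\infty$ through odd (resp.\ even) values, $q^{-d}w_q(\Omega)$ tends to the weight of the models over $\FF_p$ (resp.\ $\FF_{p^2}$) with normalized Weil numbers $\Omega$.
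\end{corollary}

\begin{proof}
The locus of $a$-number at least two has dimension less than $d$. By Theorem \ref{Tcount}(2), it remains to show that the weight of the models with normalized Weil numbers $\Omega$ depends only on $r$ modulo $2$. A $K$-form of a geometric model $Y$ is given by an isomorphism $Y^{(q)}\to Y$ of polarized varieties. Composing with relative Frobenius identifies these isomorphisms with the elements $\pi\in\End_k(Y)$ such that $\ker\pi=Y[F^r]$ and $\pi^\dagger\pi=q$. Multiplication by $p$ is an $\Aut_k(Y)$-equivariant bijection from this set for $r$ to the set for $r+2$.
\end{proof}

If $p$ is odd or $g\geq5$, the generic supersingular variety has automorphism group $\{\pm1\}$. This is Oort's conjecture, proved by Viehmann \cite{Vie}; see also \cite{KY}. The type of such a variety is determined by $\Omega$ \cite[Section 4.3]{KP}. So Corollary \ref{Climit} also gives the limiting probabilities of the three types in these characteristics.

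\section{Analysis in low dimension: curves of genus $2$ and $3$}\label{Scurves}

The type of a curve is defined using the twists of the curve itself. A non-hyperelliptic curve can have fewer twists than its Jacobian, and a different type.

\begin{theorem}\label{Tcurves}
There is an integer $r_1$ with the following property. Let $p$ be large, and let $X$ be a random smooth supersingular curve of genus $g$ over $\FF_q$.
\begin{enumerate}
\item Let $g=2$ and $r\geq3$. With probability $1-O(p^{-1+\epsilon})$, the curve $X$ is mixed if $r$ is even and fully minimal if $r$ is odd.
\item Let $g=3$ and let $r\geq r_1$ be odd. With probability $1-O(p^{-1+\epsilon})$, the curve $X$ is fully maximal.
\item Let $g=3$ and let $r\geq r_1$ be even. Then $X$ is maximal and fully maximal with probability $\frac12+O(1/p)$. It is minimal and fully minimal with probability $\frac12+O(1/p)$.
\end{enumerate}
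\end{theorem}

Only part (3) needs a new argument. We show that the Torelli double cover stays irreducible over almost all components of the supersingular locus. In the next two subsections, $g=3$ and $p$ is large.

\subsection{The Torelli cover}

Let $\mathcal M$ be the moduli scheme of smooth curves of genus $3$ with level $3$ structure. The Torelli map $t\colon\mathcal M\to\mathcal A$ is finite flat of degree $2$ onto the locus of indecomposable varieties \cite{OU,OS}. This locus contains $S^1$. Let $H\subset\mathcal A_k$ be the zero set of Igusa's modular form $\chi_{18}$ \cite{Igusa}. It consists of the hyperelliptic Jacobians and the products.

Near a hyperelliptic Jacobian $\Jac(X)$, the cover $t$ extracts the square root of a local equation $\phi$ of $H$. Write $\omega=H^0(X,\Omega^1)$. The cotangent space of $\mathcal A$ is $\mathrm{Sym}^2\omega$, and $d\phi$ is the equation $Q$ of the canonical conic in $\PP(\omega^*)$ \cite{OS}.

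Suppose that $X$ has $p$-rank $0$ and $a$-number $1$. Let $\omega_i\subset\omega$ be the kernel of the $i$-th power of the Cartier operator, which has dimension $i$. Call $X$ \emph{osculating} if it has an equation $y^2=f(x)$, with $\deg f\in\{7,8\}$, such that
\[
\omega_1=\la dx/y\ra,\qquad \omega_2=\la dx/y,\ x\,dx/y\ra .
\]
Let $M=Dv$ be the Dieudonn\'e module of $\Jac(X)$ over $W(k)$. Then $H^1_{\rm dR}(X)=M/pM$ and $\omega=VM/pM$, and the Cartier operator is $V$. The vectors $v,Fv,F^2v$ form a basis of $M/VM$, and $F^3M\subset VM$. It follows that
\begin{equation}\label{Eomega}
\omega_1=F^3H^1_{\rm dR}(X)=\la F^3v\ra,\qquad\omega_2=\la V^2v,V^3v\ra .
\end{equation}

The next lemma rests on a tangency criterion of the kind developed by Pieper \cite{Pieper}. We include a proof of what we use.

\begin{lemma}\label{Lirred}
Let $Z$ be an irreducible component of $S$, and let $Z^1=Z\cap S^1$. If $Z^1$ contains the Jacobian of a hyperelliptic curve $X$ which is not osculating, then $t^{-1}(Z^1)$ is irreducible.
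\end{lemma}

\begin{proof}
Let $M=Dv\subset L$ be as in Proposition \ref{Pmodel}, over $W(k)$. For $g=3$ we have $I_1=p^{-1}W(k)$, $I_2=I_3=W(k)$ and $I_4=pW(k)$. Modulo $p$, the nonzero vector $F^3v$ is orthogonal to $FM+VM$. So $\la F^2v,Vv\ra^\sigma=\la F^3v,v\ra$ is a unit. Hence there is $c\in W(k)$ such that
\[
w_1=F^2v,\qquad w_2=Fv+cVv
\]
are orthogonal. Choose a decomposition $M=M^1\oplus M^0$ into Lagrangians, with $M^1$ lifting $\omega$ and with $w_1,w_2\in M^0$. Define
\[
\xi_1(x)=\la x,w_1\ra w_1,\qquad \xi_2(x)=\la x,w_1\ra w_2+\la x,w_2\ra w_1 .
\]
Since $w_1\in pL$ and $w_2\in FL$, both maps preserve $L$ and $FL$.

The universal deformation of $\Jac(X)$ is obtained by composing $F$ with the universal symplectic automorphism that is the identity on $M^0$ and on $M/M^0$; see \cite[Section 7]{Fal} and \cite[Section 4]{Moonen}. Let $\Sigma=\mathrm{Spf}\,k[[t_1,t_2]]$ be the smooth formal subscheme on which Frobenius is $F_t=(1+t_1\xi_1+t_2\xi_2)F$. At every point with values in a perfect field, $F_t^2L=pL$. So $\Sigma$ lies in $S$. A point of $S^1$ lies on only one component, namely the one given by its model and level structure. Therefore $\Sigma$ is a formal branch of the surface $Z$.

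Let $a_i\in\omega^*$ be the pairing with $w_i$. The tangent space of $\Sigma$ is spanned by $a_1^2$ and $a_1a_2$. By \eqref{Eomega} and the value of $I_4$, we have $\ker a_1=\omega_2$ and $\ker a_1\cap\ker a_2=\omega_1$.

Suppose that $t^{-1}(Z^1)$ is reducible. Then $\phi$ is a square in $k(Z)$, and hence in $k[[t_1,t_2]]$. So $d\phi$ vanishes on the tangent space of $\Sigma$, that is, $Q(a_1,a_1)=Q(a_1,a_2)=0$. Thus $a_1$ is a point of the canonical conic, and the line through $a_1$ and $a_2$ is tangent there. Placing this point at $x=\infty$ shows that $X$ is osculating, a contradiction.
\end{proof}

\subsection{Exceptional components}

\begin{lemma}\label{Losc}
The osculating curves lie in a union of finitely many points and $O(p^5)$ irreducible curves of $\mathcal A_k$.
\end{lemma}

\begin{proof}
After an affine substitution, $f$ is monic with $f(0)=f(1)=0$. Such $f$ form an affine space of dimension $5$ or $6$. Write $f^{(p-1)/2}=\sum c_mx^m$. For an osculating curve, the Cartier--Manin matrix is strictly triangular:
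\[
c_{ip-j}=0\qquad(1\leq j\leq i\leq3).
\]
These equations have degree at most $(p-1)/2$. By B\'ezout's inequality \cite[Section 12.3]{Fulton}, their zero set has $O(p^5)$ components of dimension one. It remains to show that there is no component of larger dimension on the open set where $f$ is squarefree and the $a$-number is one.

Let $\dot f$ be a tangent vector at a smooth point $f$ of such a component, with its reduced structure. By \eqref{Eomega}, the class of $dx/y$ spans the image of $F^3$ along the component. This image is horizontal for the Gauss--Manin connection. Hence the class of $-\dot f\,dx/(2y^3)$ is a multiple of that of $dx/y$. The difference is the differential of an odd function with at most simple poles, all at Weierstrass points. Such a function is $h(x)/y$ with $\deg h\leq4$. Thus
\[
\dot f\in(hf'-2h'f)+kf .
\]
We need $\deg(hf'-2h'f)\leq8$. Comparing leading coefficients excludes $\deg h\in\{2,3\}$ if $\deg f=8$, and $\deg h\in\{3,4\}$ if $\deg f=7$. So $h$ lies in a space of dimension at most $3$. Therefore $\dot f$ lies in a space of dimension at most $4$ which contains $f$, $f'$ and $xf'$.

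No nonzero combination of these three polynomials has degree less than $\deg f$ and vanishes at both $0$ and $1$. So the tangent space has dimension at most $1$.
\end{proof}

\begin{proposition}\label{Pgood}
For all but $O(p^5)$ components $Z$ of $S$, we have $Z\not\subset H$ and $t^{-1}(Z^1)$ is irreducible.
\end{proposition}

\begin{proof}
We use the description of the components in \cite[Section 9.4]{LO} and \cite[Section 3]{KYY}. Each $Z$ is the image of a $\PP^1$-bundle over the Fermat curve of degree $p+1$. A section is contracted to a superspecial point $z$, which determines $Z$. The complement of $Z^1$ is the image of finitely many fibers, each of which passes through $z$.

There are $O(p^5)$ superspecial points on $H$. Indeed, the hyperelliptic ones come from isolated zeros of the Cartier--Manin matrix on the five-dimensional space of septics above, and there are $O(p^4)$ products. So we may assume $z\notin H$.

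Since $H$ is an ample divisor, $Z\cap H$ is then a nonempty curve which avoids $z$. Each of its components therefore meets $Z^1$, and so lies on no other component of $S$. By Lemma \ref{Losc}, for all but $O(p^5)$ choices of $Z$, this curve contains a point of $Z^1$ which is not osculating. Now apply Lemma \ref{Lirred}.
\end{proof}

\subsection{Proof of Theorem \ref{Tcurves}}

For $g\leq3$, the Torelli map identifies the $K$-points of the coarse moduli space of curves with those of the indecomposable locus. Each such point has weight $1$ on both sides. Decomposable supersingular varieties have $a$-number at least two, so they are negligible. By the proof of Theorem \ref{Tmain}, all twists of $\Jac(X)$ are dominant with probability $1-O(p^{-\gamma+\epsilon})$. This proves (2). It also proves (1), because a curve of genus $2$ has the same twists as its Jacobian.

For (3), the total weight of the curves is $\asymp p^6q^2$. By Minkowski's lemma, an automorphism of finite order of the $3$-adic Tate module which is trivial modulo $3$ is trivial. Apply this to $\pm\pi/\sqrt q$. It shows that the maximal curves and the minimal curves are, in some order, the supersingular curves whose Frobenius acts on $\Jac(X)[3]$ by $1$ and by $-1$.

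For $x\in S^1(K)$, let $1+\varepsilon(x)$ be the number of $K$-points of $t^{-1}(x)$. The involution of the cover $t$ is $-1\in G_3$. So, among curves of $a$-number one, the two classes have weights
\[
|G_3|^{-1}\sum_{x\in S^1(K)}\big(1\pm\varepsilon(x)\big).
\]
The set $S^1$ is the disjoint union of the $Z^1$, so only components defined over $K$ contribute.

We use the explicit Lang--Weil estimate of \cite[Theorem 7.1]{CM}. It implies that a geometrically irreducible projective surface of degree $\delta$ over $K$ has $q^2+O(\delta^5q^{3/2})$ points when $q>6\delta^2$. Together with Lemma \ref{Lbig}, this gives $|Z^1(K)|=q^2+O(p^Cq^{3/2})$ for large $r$. If $t^{-1}(Z^1)$ is irreducible, the same estimate holds for it. To see this, take its closure in the normalization of $\mathcal A^*$ in $\mathcal M$. This normalization is finite over $\mathcal A^*$ and independent of $p$, so the closure and its boundary have degree $O(p^C)$.

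Thus each component as in Proposition \ref{Pgood} contributes $O(p^Cq^{3/2})$ to $\sum\varepsilon(x)$, and contains $O(p^Cq)$ rational points of $H$. Each of the $O(p^5)$ other components has $O(q^2)$ rational points of $a$-number one. If $r_1$ is large enough, we obtain
\[
\sum_{x\in S^1(K)}\varepsilon(x)\ll p^5q^2,\qquad |(S^1\cap H)(K)|\ll p^5q^2 .
\]

By the first bound, $X$ is maximal with probability $\frac12+O(1/p)$, and likewise minimal. By the second, with probability $1-O(1/p)$ the curve $X$ is not hyperelliptic and all twists of its Jacobian are dominant. In that case $\Aut_k(\Jac(X))=\{\pm1\}$, since twisting multiplies Frobenius by an automorphism. So $\Aut_k(X)$ is trivial, and $X$ is its own only twist. It is then fully maximal if it is maximal, and fully minimal if it is minimal. \qed

\end{document}
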